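\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathsf k}
\newcommand{\sD}{\mathsf D}
\newcommand{\bch}{\mathbf{ch}}
\newcommand{\bv}{\mathbf v}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
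\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Sharp BG-type inequalities on non-normal schemes]{Sharp Bogomolov--Gieseker-type inequalities on non-normal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F06 (Primary); 14F08, 14D06, 14G17 (Secondary)}
\keywords{Bogomolov--Gieseker inequalities, Tilt-stability, Degenerations, Frobenius morphism}

\begin{abstract}
Liu and Mao proved that the Bogomolov--Gieseker inequality holds up to a constant on every projective scheme that is a local complete intersection in codimension two. In characteristic zero, we give a formula for such a constant which is attained in every dimension and codimension. The scheme may be reducible and non-reduced. If it has codimension $c$ in a smooth variety $W$ and normal bundle $N$, the formula involves only $\ch_2(N)$ and the $c$ largest Harder--Narasimhan slopes of $N\oplus\Omega_W$.

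We deduce a sharp threshold on the degrees above which every complete intersection in $W$ satisfies the uncorrected inequality. We also compute the optimal constant for a class of degenerate fibers, and bound it for reduced zero loci in terms of the degree of the Jacobian divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tilt-stability \cite{Br,BMT} rests on the Bogomolov--Gieseker (BG) inequality, which provides its parameter space and controls its walls. With degenerations as one of their motivations, Liu and Mao \cite{LM} extend the theory to singular schemes.

Let $X$ be an equidimensional projective scheme of dimension $n\ge2$ that is a local complete intersection (lci) in codimension $2$, and let $H$ be an ample divisor. Chern characters $\bch_0,\bch_1,\bch_2$ of coherent sheaves on $X$ are defined in \cite{LM} through the Riemann--Roch homomorphism. Put
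\[\bv_i(E)\coloneqq\bch_i(E).H^{n-i},\qquad \mu(E)\coloneqq\frac{\bv_1(E)}{\bv_0(E)},\qquad \delta(E)\coloneqq\frac{\bv_2(E)}{\bv_0(E)}-\frac{\mu(E)^2}{2}.\]
The Le Potier function $\Phi_{X,H}(x)$ is the upper limit of $\bv_2/\bv_0$ over torsion-free $\mu$-semistable sheaves whose slope tends to $x$. By \cite[Theorem 1.1]{LM}, we have $\Phi_{X,H}(x)\le\frac12x^2+\sD$ for some constant $\sD$, and tilt-stability exists above the graph of $\Phi_{X,H}$. The best possible constant is
\[\sD^{\mathrm{opt}}_{X,H}\coloneqq\sup\{\delta(E)\colon E\ne0\text{ is torsion-free and $\mu$-semistable}\}.\]

The constant in \cite{LM} comes from a finite projection to $\PP^n$ and is not sharp. For varieties with rational singularities in characteristic $0$, it is lowered to $0$ in \cite[Theorem 8.6]{LM}, building on Langer's work on normal surfaces \cite{La23}. Related inequalities are known on smooth varieties in positive characteristic \cite{Ko} and, for a different notion of Chern classes, on normal varieties \cite{La26}. However, degenerate fibers are usually not normal, and for them $\sD^{\mathrm{opt}}_{X,H}$ can be positive. In this paper, we do the following in characteristic $0$.
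\begin{itemize}
\item We bound $\sD^{\mathrm{opt}}_{X,H}$ by an explicit formula for every $X$ as above, and show that equality occurs.
\item We find the sharp correction term for complete intersections in an arbitrary smooth variety.
\item We compute $\sD^{\mathrm{opt}}_{X,H}$ for a class of degenerate fibers, and relate it to the size of the non-normal locus for reduced zero loci.
\end{itemize}

\subsection{The main inequality}

Since $\Phi_{X,H}$ is unchanged by field extensions \cite[Remark 8.2]{LM}, we work over an algebraically closed field $\kk$ of characteristic $0$. Embed $X$ with codimension $c$ in a smooth quasi-projective variety $W$, and let $N$ be the normal bundle over the lci locus of $X$. Let $X_k$ be the reduced irreducible components of $X$, with normalizations $\rho_k\colon Y_k\to X_k$. Slopes on $Y_k$ are normalized so that $H$ has slope $1$. Let $\cK_k\coloneqq\ker(\rho_k^*\Omega_W\to\Omega_{Y_k})$ be the conormal sheaf of $Y_k\to W$, and set
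\[\cV_k\coloneqq\begin{cases}\rho_k^*N\oplus\cK_k&\text{if }c=1,\\ \rho_k^*N\oplus\rho_k^*\Omega_W&\text{otherwise.}\end{cases}\]
Write $\mu_{k,1}\ge\mu_{k,2}\ge\cdots$ for the Harder--Narasimhan (HN) slopes of $\cV_k$, repeated according to rank. With $x_+\coloneqq\max\{x,0\}$, we define
\begin{equation}\label{eq:sn}
\mathsf s_k\coloneqq\sum_{i=1}^c(\mu_{k,i})_+^2,\qquad \mathsf n_k\coloneqq\frac{2\ch_2(N).H^{n-2}.X_k}{H^n.X_k}.
\end{equation}

\begin{theorem}\label{thm:intro}
Let $\sD\coloneqq\frac1{24}\max_k(\mathsf s_k-\mathsf n_k)$. Then
\begin{enumerate}[(a)]
\item \emph{(Theorem \ref{thm:main})} $\Phi_{X,H}(x)\le\frac12x^2+\sD$ for all $x\in\RR$, and
\item \emph{(Theorem \ref{thm:ci})} for every $n\ge2$ and $c\ge1$, there are examples with $\sD^{\mathrm{opt}}_{X,H}=\sD>0$.
\end{enumerate}
\end{theorem}

By \cite[Theorems 9.8 and 9.9]{LM}, it follows that tilt-stability and its wall-chamber structure exist on the explicit region $w>\frac12b^2+\sD$. On this region, all tilt-semistable objects satisfy $\bv_1^2-2\bv_0\bv_2+2\sD\bv_0^2\ge0$.

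\begin{remark}
Theorem \ref{thm:main} is more precise. It weights each component by the multiplicity of the sheaf along it, and it allows $W$ to have lci singularities along a codimension $2$ subset of $X$.
\end{remark}

\subsection{Complete intersections}

Let $(W,H)$ be a polarized smooth projective variety, and choose $\lambda\ge0$ such that the twisted bundle $T_W\langle\lambda H\rangle$ is nef.

\begin{theorem}[Theorem \ref{thm:ci}]
Let $X\subset W$ be any complete intersection of dimension $n\ge2$ of divisors numerically equivalent to $d_1H,\dots,d_cH$. Then
\[\sD^{\mathrm{opt}}_{X,H}\le\frac1{24}\sum_{i=1}^c(\lambda^2-d_i^2)_+.\]
For all $n\ge2$ and all integers $\lambda\ge0$ and $d_i\ge1$, equality holds for some $W$ and $X$.
\end{theorem}

Thus the uncorrected BG inequality holds as soon as all $d_i\ge\lambda$, whatever the singularities of $X$, and this threshold cannot be lowered.

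\subsection{Degenerations and the non-normal locus}

For divisors, only the normal directions enter Theorem \ref{thm:intro}. This gives the following result, in which the multiplicities of the fiber and the intersections of its components are arbitrary.

\begin{theorem}[Theorem \ref{thm:fiber}]
Let $X$ be a fiber of a flat projective morphism from a smooth variety to a smooth curve. Assume that the components $X_k$ are smooth, and let $\lambda_k$ be the slope of $\cO(-X_k)|_{X_k}$. Then $\sD^{\mathrm{opt}}_{X,H}\le\frac1{24}\max_k\lambda_k^2$. Equality holds if the maximum is reached on a component whose normal bundle is numerically proportional to $H$.
\end{theorem}

For a reduced zero locus of a section of a vector bundle, Theorem \ref{thm:jac} gives a bound of the form $\frac1{24}\,\mathsf j\,(\mathsf j-2d)_+$. Here $\mathsf j$ is the normalized degree of the Jacobian divisor, which lies over the non-normal locus.

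\subsection{Method and related work}

Reduction modulo $p$ is a classical route to BG inequalities \cite{Gi,La04}. Li, Liu, Perry and Zhao \cite{LLPZ} strengthen a weak $\ch_3$-inequality on smooth varieties by applying it to the HN factors of a Frobenius pullback and letting $p\to\infty$. We treat the inequality of \cite{LM} in the same way, but use the Frobenius of $W$.

The pullback then lives on a thickening of $X$ and has multiplicity of order $p^c$. Its instability survives in the limit and has to be estimated without loss. Following Simpson \cite{Si} and Langer \cite{La14}, we degenerate the pullback to a semistable Higgs sheaf on $X$ with values in $N\oplus\Omega_W$. The key estimate is Proposition \ref{prop:var}: a Higgs operator contributes to the variance of the HN slopes only through long Jordan blocks, and a sheaf of rank about $p^c$ has room for only $c$ such contributions.

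\subsection*{Further questions}

The bound in Theorem \ref{thm:intro} depends on the embedding and is not always an equality. We do not know whether $\Omega_W$ can be replaced by $\cK_k$ when $c\ge2$. We also do not treat positive characteristic, where the classical inequality fails even on smooth surfaces (cf.~\cite{Ko}).

\subsection*{Organization}

Section \ref{sec:pre} fixes notation and constructs semistable graded objects. In Section \ref{sec:higgs}, we bound the instability of nilpotent Higgs sheaves, and in Section \ref{sec:frob} we produce such sheaves by Frobenius pullback. The main inequality is proved in Section \ref{sec:bg}. Section \ref{sec:app} contains the applications and the examples with equality.

\section{Preliminaries}\label{sec:pre}

This section sets up the numerical invariants and recalls the results of \cite{LM} that we need.

\subsection{Notations and conventions}

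\begin{itemize}
\item As in \cite{LM}, equidimensional schemes have no embedded components. An open subset is \emph{big} if its complement has codimension $\ge2$. Sheaves are coherent, and filtrations are finite.
\item A sheaf $G$ supported on $X$ is \emph{torsion-free} if its associated points are generic points of $X$. Its \emph{generic stalk} $G_\eta$ is the sum of its stalks at these points, and $r_k(G)$ is its length at the generic point of $X_k$. Saturated subsheaves of $G$ correspond to submodules of $G_\eta$.
\item Given a set of operators on $G_\eta$, a subsheaf is \emph{invariant} if they preserve its generic stalk. For a vector bundle $\cT$ on a big open subset, a \emph{$\cT$-module} is a torsion-free sheaf with an action of $\Sym\cT$ over that subset. Its semistability is tested on invariant subsheaves.
\item Given finitely many data in characteristic $0$, we choose a model over a finitely generated $\ZZ$-domain. A \emph{general reduction} is a geometric fiber over a closed point in a sufficiently small dense open subset of the base. Its characteristic $p$ exceeds any prescribed bound.
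\end{itemize}

\begin{Setup}\label{setup}
Let $X$ be an equidimensional projective scheme of dimension $n\ge2$ over an algebraically closed field, with an ample divisor $H$. We fix an open subset $U\subset X$ whose complement has codimension $\ge3$, and a regular closed embedding $U\subset W$ of codimension $c$ into a quasi-projective lci scheme. We assume that the smooth locus $W_0$ of $W$ meets $U$ in a big open subset $U_0$. The ideal of $U$ is $I$, and its normal bundle is $N$.
\end{Setup}

In the situation of Theorem \ref{thm:intro}, we take $U$ to be the lci locus and remove $X\setminus U$ from $W$. The definitions \eqref{eq:sn} make sense in Setup \ref{setup}, since slopes can be computed on big open subsets and $\mathrm{CH}_i(U)=\mathrm{CH}_i(X)$ for $i\ge n-2$.

\subsection{Chern characters}

Let $U\subset P$ be a closed embedding into a smooth quasi-projective variety. By d\'evissage, a sheaf $G$ on $P$ supported on $U$ has a class in $\mathrm K_0(U)$. The definition in \cite[Definition 3.15]{LM} amounts to
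\begin{equation}\label{eq:ch}
\bch(G)=\td(N_{U/P})\cdot\ch^P_U(G)\cap[P],
\end{equation}
where $\ch^P_U$ is the localized Chern character \cite[Section 18.1]{Fu}. By \cite[Lemma 3.16]{LM}, the leading term of $\bch(G)$ is the support cycle of $G$, and $\bch(\cE\otimes G)=\ch(\cE)\cap\bch(G)$ for a vector bundle $\cE$. For $B\in\Pic(U)_\QQ$ and $i\le2$, we put $\bv_i^B(G)\coloneqq(e^{-B}\bch(G))_i.H^{n-i}$.

\begin{theorem}[{\cite[Theorem 8.4, Lemma 3.23, Proposition 7.8]{LM}}]\label{thm:LM}
Let $S$ be the spectrum of a finitely generated $\ZZ$-domain. Let $X\to S$ be flat and projective, with equidimensional fibers of dimension $n\ge2$ that are lci in codimension $2$, and let $H$ be relatively ample.
\begin{enumerate}[(a)]
\item There is a constant $\sD_0$ such that $\delta(E)\le\sD_0$ for every torsion-free $\mu$-semistable sheaf $E$ on a geometric fiber.
\item For an $S$-flat sheaf $E$, the numbers $\bv_i(E_s)$ with $i\le2$ are constant. If the generic fiber of $E$ is $\mu$-semistable, so are its geometric fibers over a dense open subset of $S$.
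\end{enumerate}
\end{theorem}

\subsection{Semistable graded objects}\label{subsec:deg}

We use a rank and a degree in two situations.
\begin{enumerate}[(i)]
\item For sheaves on $W$ supported on $U$, the rank is $\bv_0$ and the degree is $\bv_1^B$.
\item A \emph{degree function} on a smooth variety $Z$ is a homomorphism $\deg\colon\Pic(Z)\to\QQ$ with discrete image that is non-negative on effective divisors. We use the usual rank and $\deg G\coloneqq\deg\det G$. We may subtract a rational multiple of the rank from the degrees of sheaves.
\end{enumerate}
In both cases, the degree is additive, has discrete image, and is non-negative on sheaves of rank zero. It is bounded above on the subsheaves of a given sheaf, by d\'evissage to rank one sheaves on integral subschemes. Hence HN filtrations of sheaves and of $\cT$-modules exist and have their usual properties.

The next lemma is a form of Simpson's iterated destabilizing modifications \cite{Si}; see also \cite{La14}.

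\begin{lemma}\label{lem:gr}
Let $G$ be torsion-free of degree $0$, let $\Sigma_0,\Sigma_1$ be sets of additive operators on $G_\eta$, and let $\sigma=\pm1$. Call a decreasing filtration $(G^j)_{j\in\ZZ}$ by saturated subsheaves \emph{admissible} if
\[\Sigma_0G^j_\eta\subset G^j_\eta,\qquad \Sigma_1G^j_\eta\subset G^{j+\sigma}_\eta\qquad\text{for all }j.\]
Assume that an admissible filtration exists, and that all invariant subsheaves of $G$ have degree $\le0$. Then, for some admissible filtration, the same holds for $\gr G$ with the induced operators of degrees $0$ and $\sigma$.
\end{lemma}

\begin{proof}
Consider the finite sum $\sum_j\deg G^j$. If $G^j=G^{j+1}$, this subsheaf is invariant and has degree $\le0$. The number of other indices is at most the length of $G_\eta$. So the sum is bounded above, and we choose an admissible filtration that maximizes it.

Suppose that $S\subset\gr G$ is invariant of positive degree. Let $S^j\subset\gr^jG$ be the saturation of the projection of $S\cap\bigoplus_{i\ge j}\gr^iG$. Since the operators are homogeneous, $\bigoplus S^j$ is invariant, and $\sum\deg S^j\ge\deg S>0$. Let $\widetilde G^{j+1}$ be the preimage of $S^j$ in $G^j$. These sheaves form an admissible filtration, and $\deg\widetilde G^{j+1}=\deg G^{j+1}+\deg S^j$. This contradicts maximality.
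\end{proof}

\section{Nilpotent Higgs sheaves}\label{sec:higgs}

In this section, we estimate how unstable the underlying sheaf of a semistable $\cT$-module can be. We first assume that $\cT$ has a complete flag, and then reduce to this case.

Let $Z$ be a smooth variety with a degree function. For a torsion-free sheaf $Q$ with HN factors $P_j$, set $\Var(Q)\coloneqq\sum_j\rk(P_j)(\mu(P_j)-\mu(Q))^2$. If $Q$ has any filtration with torsion-free factors $Q_i$, its HN polygon lies below that of $\bigoplus Q_i$ and has the same endpoints. By convexity of the square,
\begin{equation}\label{eq:subadd}
\Var(Q)\le\sum_i\Var(Q_i)+\sum_i\rk(Q_i)\big(\mu(Q_i)-\mu(Q)\big)^2.
\end{equation}
For a $\cT$-module, $\Var$ always refers to the underlying sheaf.

\subsection{Variance and Jordan blocks}

\begin{lemma}\label{lem:one}
Let $\cL$ be a line bundle and $d\coloneqq(-\deg\cL)_+$. Let $Q$ be a semistable $(\cT'\oplus\cL)$-module of slope $0$. Assume that $\cL$ acts on $Q_\eta$ by a nilpotent operator $\phi$ with Jordan blocks of sizes $m_l$. If the HN factors of $Q$ as a $\cT'$-module have slopes $t$ and ranks $r_t$, then
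\[\sum_tr_tt^2\le\frac{d^2}{12}\sum_lm_l(m_l^2-1).\]
\end{lemma}

\begin{proof}
Let $h^{\ge t}$ be the HN filtration of the $\cT'$-module $Q$. Since $\phi$ commutes with $\cT'$, it maps $\cL\otimes h^{\ge t}$ into $h^{\ge t-d}$.

Let $w^{\ge s}$, for $s\in\frac12\ZZ$, be the saturated subsheaves given by the monodromy filtration of $\phi$ \cite[Section 1.6]{De}. Thus a Jordan chain $x,\phi x,\dots,\phi^{m-1}x$ has weights $-\frac{m-1}2,\dots,\frac{m-1}2$, and $\phi$ raises weights by $1$. The subspaces $w^{\ge s}_\eta$ are sums of intersections of kernels and images of powers of $\phi$, so they are $\cT'$-invariant. For $s>0$, the map $\phi^{2s}\colon\cL^{2s}\otimes\gr_w^{-s}\to\gr_w^s$ is injective with torsion cokernel. Therefore
\begin{equation}\label{eq:w}
\sum_ss\deg\gr_w^s=\sum_{s>0}s\big(\deg\gr^s_w-\deg\gr_w^{-s}\big)\ge-d\sum_ss^2\rk\gr^s_w=-\frac d{12}\sum_lm_l(m_l^2-1).
\end{equation}

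Now form the convolution $u^{\ge x}\coloneqq\sum_{t+ds\ge x}h^{\ge t}\cap w^{\ge s}$, without saturating. It is invariant under $\cT'$ and $\phi$, so $\deg u^{\ge x}\le0$. As for any two filtrations, $\gr^x_u=\bigoplus_{t+ds=x}\gr^t_h\gr^s_w$ (cf.~\cite[Section 1]{SZ}). Since $\deg Q=0$, we obtain
\[0\ge\int_\RR\deg u^{\ge x}\,dx=\sum_xx\deg\gr_u^x=\sum_tr_tt^2+d\sum_ss\deg\gr^s_w,\]
and we conclude by \eqref{eq:w}.
\end{proof}

The parameter $\kappa$ below records that long Jordan blocks split the module into pieces of smaller rank.

\begin{proposition}\label{prop:var}
Let $0=\cT_0\subset\dots\subset\cT_s=\cT$ be a complete flag of subbundles. Put $\cL_a\coloneqq\cT_a/\cT_{a-1}$ and $d_a\coloneqq(-\deg\cL_a)_+$. Let $Q$ be a semistable $\cT$-module of rank $R$ such that $\phi^{q_a}=0$ on $Q_\eta$ for all $\phi\in(\cT_a)_\eta$. Then for every $\kappa\ge0$,
\[\frac{\Var(Q)}R\le\kappa\log R+\sum_{a=1}^s\gamma_a,\qquad\text{where }\gamma_a\coloneqq\Big(\frac{q_a^2-1}{12}d_a^2-\kappa\log q_a\Big)_+.\]
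\end{proposition}

\begin{proof}
We use induction on $s$. If $s=0$, then $\Var(Q)=0$. For $s>0$, shift slopes so that $\mu(Q)=0$. Apply Lemma \ref{lem:gr} with $\Sigma_0=(\cT_{s-1})_\eta$, $\Sigma_1=\cT_\eta$ and $\sigma=-1$; the trivial filtration is admissible. We get a semistable $(\cT_{s-1}\oplus\cL_s)$-module $\gr Q=\bigoplus Q^j$. On it, $\cT_{s-1}$ has degree $0$, and $\cL_s$ acts by an operator $\phi$ of degree $-1$ whose Jordan blocks have sizes $m_l\le q_s$.

Let $Q^{j,t}$ be the HN factor of slope $t$ of the $\cT_{s-1}$-module $Q^j$. Write $r_{j,t}$ for its rank, and $r_j\coloneqq\rk Q^j$. By \eqref{eq:subadd}, the induction hypothesis and Lemma \ref{lem:one},
\begin{equation}\label{eq:ind}
\Var(Q)\le\kappa\sum_{j,t}r_{j,t}\log r_{j,t}+R\sum_{a<s}\gamma_a+\frac{d_s^2}{12}\sum_lm_l(m_l^2-1).
\end{equation}

Choose a homogeneous Jordan basis for $\phi$. The $l$-th chain meets $m_l$ distinct degrees. Hence the probability distribution $(r_j/R)_j$ is a mixture, with weights $m_l/R$, of uniform distributions on $m_l$ points. Concavity of entropy gives $-\sum_j\frac{r_j}R\log\frac{r_j}R\ge\sum_l\frac{m_l}R\log m_l$, so
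\[\sum_{j,t}r_{j,t}\log r_{j,t}\le\sum_jr_j\log r_j\le R\log R-\sum_lm_l\log m_l.\]
The function $m\mapsto\frac{m^2-1}{12}d_s^2-\kappa\log m$ is convex and vanishes at $1$, so it is at most $\gamma_s$ on $[1,q_s]$. Substituting into \eqref{eq:ind} and using $\sum m_l=R$ completes the induction.
\end{proof}

\subsection{Flag bundles}

\begin{lemma}\label{lem:descent}
Let $Y$ be a smooth variety in characteristic $p>0$, and let $\pi\colon Z\to Y$ be a fiber product of flag bundles. Fix a degree function on $Z$, and use its restriction to $\Pic(Y)$ on $Y$. Assume that $T_{Z/Y}$ is filtered by line bundles of degree $\ge0$. Then $\pi^*$ takes semistable $\cT$-modules to semistable $\pi^*\cT$-modules. In particular, taking $\cT=0$, it preserves $\Var$.
\end{lemma}

\begin{proof}
Let $Q$ be semistable and let $S\subset\pi^*Q$ be the maximal destabilizing submodule. Write $K$ and $K(z_1,\dots,z_e)$ for the function fields of $Y$ and $Z$. The $i$-th relative Frobenius $Z\to Z_i$ over $Y$ is finite and flat, and $Z_i$ has function field $K_i=K(z_1^{p^i},\dots,z_e^{p^i})$.

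Suppose that $S_\eta$ is defined over $K_i$, so that $S$ is the pullback of a saturated submodule $S_i\subset Q_{Z_i}$. Differentiation along the fibers gives a morphism of modules $T_{Z_i/Y}\otimes S_i\to Q_{Z_i}/S_i$. Its pullback to $Z$ is a morphism
\[F^{i*}T_{Z/Y}\otimes S\to\pi^*Q/S,\]
where $F$ is the absolute Frobenius. The source is filtered by semistable modules of slope $\ge\mu(S)$, so the morphism vanishes. Thus $(S_i)_\eta$ is preserved by all $K$-derivations of $K_i$. These derivations then kill the entries of its reduced echelon basis, so $S_\eta$ is defined over $K_{i+1}$.

By induction, $S_\eta$ is defined over $\bigcap_iK_i=K$. Hence $S$ comes from a submodule of $Q$, and $\mu(S)\le\mu(Q)$.
\end{proof}

\begin{proposition}\label{prop:asymp}
Let $(Y,H)$ be a polarized normal projective variety in characteristic $0$, and let $\cT^\flat\subset\cT$ be a subbundle of a vector bundle on a big smooth open subset $Y^\circ$. Let $\mu_1\ge\mu_2\ge\cdots$ be the HN slopes of $(\cT/\cT^\flat)^\vee$. Fix $\epsilon>0$ and integers $r\ge1$ and $0\le c<\rk(\cT/\cT^\flat)$. Then the following holds on a general reduction. If $Q$ is a semistable $\cT$-module of rank $\le rp^c$, with $\phi^p=0$ for $\phi\in\cT_\eta$ and $\phi^r=0$ for $\phi\in\cT^\flat_\eta$, then
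\[\frac{\Var(Q)}{\rk Q}\le\frac{p^2}{12}\Big(\sum_{i=1}^c(\mu_i)_+^2+\epsilon\Big).\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct a degree function on a flag bundle.

After removing a subset of codimension $2$, the HN factors of $\cT^\flat$ and of $\cT/\cT^\flat$ are vector bundles. Let $\pi\colon Z\to Y^\circ$ be the product of their complete flag bundles, of relative dimension $e$, and put $\omega\coloneqq c_1(T_{Z/Y^\circ})$. Then $\pi^*\cT$ has a complete flag through $\pi^*\cT^\flat$, with quotients $\cL_a$. The bundle $T_{Z/Y^\circ}$ is filtered by the $\cL_b\otimes\cL_a^{-1}$, where $a<b$ belong to the same HN factor.

By Flenner's theorem \cite[Theorem 7.1.1]{HL}, each factor $\cE$ stays semistable on a general complete intersection curve $\Gamma\subset Y^\circ$ of members of $|mH|$, for $m\gg0$. Let $\mathcal S_i\subset\pi^*\cE$ be the tautological subbundle of rank $i$. As $\bigwedge^i\cE|_\Gamma$ is semistable, the class $\varpi_i\coloneqq i\mu(\cE)H-c_1(\mathcal S_i)$ is nef on $Z_\Gamma$ by \cite[Theorem 3.1]{Mi}. On $Z_\Gamma$, the class $\omega$ is numerically twice the sum of all the $\varpi_i$, over all factors. So $\omega$ is nef and relatively ample there, and $\omega+\epsilon'H$ is ample on $Z_\Gamma$ for every rational $\epsilon'>0$. Define
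\[\deg\cL\coloneqq\frac{\cL.(\omega+\epsilon'H)^e.Z_\Gamma}{H.\omega^e.Z_\Gamma}=\frac{\cL.(\omega^e+e\epsilon'H\omega^{e-1}).Z_\Gamma}{H.\omega^e.Z_\Gamma}.\]
On $\Pic(Y^\circ)$, this is the slope $\mu$.

The number $\omega^{e+1}.Z_\Gamma$ is a universal linear form in the degrees of the factors $\cE|_\Gamma$. It is unchanged when they are twisted by line bundles, so it is zero. By nefness, $\varpi_i.\omega^e.Z_\Gamma=0$ for all $i$. Hence, for $\cL_a$ belonging to $\cE$,
\[\deg\cL_a=\mu(\cE)+e\epsilon'\,\frac{\cL_a.\omega^{e-1}.Z_y}{\omega^e.Z_y},\]
where $Z_y$ is a fiber of $\pi$. By Weyl's formula, $(\sum_ax_a\cL_a)^e.Z_y$ is a positive multiple of $\prod(x_b-x_a)$, the product being over pairs $a<b$ in the same factor. Differentiating at $\omega$, we see that $\cL_a.\omega^{e-1}.Z_y$ is a fixed positive multiple of $\sum_{b\ne a}\frac1{a-b}$, with $b$ running over the factor of $a$. This sum increases with $a$. Thus $T_{Z/Y^\circ}$ is filtered by line bundles of non-negative degree.

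Let $d_{(1)}\ge d_{(2)}\ge\cdots$ be the numbers $(-\deg\cL_a)_+$ for the $\cL_a$ belonging to $\cT/\cT^\flat$. We fix $\epsilon'$ so small that $\sum_{i\le c}d_{(i)}^2\le\sum_{i\le c}(\mu_i)_+^2+\epsilon/2$.

\smallskip
\noindent\textbf{Step 2.} We pass to a general reduction.

The degrees computed above are unchanged, and $\omega+\epsilon'H$ is still ample on $Z_\Gamma$. It is then ample on $Z_{\Gamma'}$ for a general complete intersection curve $\Gamma'$ of the same type, and $\Gamma'$ defines the same function $\deg$. A given effective divisor does not contain $Z_{\Gamma'}$ for general $\Gamma'$. So $\deg$ is a degree function. By Lemma \ref{lem:descent}, $\pi^*Q$ is semistable and $\Var(\pi^*Q)=\Var(Q)$.

Since the operators commute, Proposition \ref{prop:var} applies to $\pi^*Q$ with $q_a=r\rk\cT$ for $\cL_a$ belonging to $\cT^\flat$, and $q_a=p$ otherwise. Take $\tau\coloneqq d_{(c+1)}^2$ and $\kappa\coloneqq\frac{(p^2-1)\tau}{12\log p}$. We get
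\[\frac{\Var(Q)}{\rk Q}\le\frac{p^2-1}{12}\Big(c\tau+\frac{\tau\log r}{\log p}+\sum_{i\le c}(d_{(i)}^2-\tau)\Big)+C,\]
where $C$ bounds the contribution of $\cT^\flat$ and does not depend on $p$ or $Q$. The claim follows for large $p$.
\end{proof}

\section{Frobenius pullback on the ambient scheme}\label{sec:frob}

Throughout this section, we work in Setup \ref{setup} in characteristic $p>2$. Let $F$ be the absolute Frobenius, and let $\iota\colon W_0\to W$ be the inclusion. For a torsion-free sheaf $E$ on $X$, viewed as a sheaf on $W$, set
\[E^{[p]}\coloneqq\iota_*F^*(E|_{W_0}).\]
Since $F$ is flat on $W_0$, the associated points of $F^*(E|_{W_0})$ are generic points of $X$. As $U_0$ is big, $E^{[p]}$ is coherent \cite[Section 5.11]{EGA}. It is torsion-free, supported on $U$, and killed by $f^p$ for all $f\in I$.

\subsection{Chern characters of the pullback}

\begin{proposition}\label{prop:frob}
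Let $b\in\QQ$ and $B\coloneqq pbH-\frac{p-1}2c_1(N)$. Then $r_k(E^{[p]})=p^cr_k(E)$, $\bv_1^B(E^{[p]})=p^{c+1}\bv_1^{bH}(E)$, and
\[\bv_2^B(E^{[p]})\ge p^{c+2}\bv_2^{bH}(E)+\frac{p^c(p^2-1)}{24}\sum_kr_k(E)\,\mathsf n_k\,H^n.X_k.\]
\end{proposition}

\begin{proof}
Let $\psi$ multiply classes of codimension $i$ in $U$ by $p^i$. For a vector bundle $\cE$ with Chern roots $x_i$, put
\begin{equation}\label{eq:theta}
\theta(\cE)\coloneqq\prod_i\frac{1-e^{-px_i}}{1-e^{-x_i}}=p^{\rk\cE}\,e^{-\frac{p-1}2c_1(\cE)}\Big(1+\frac{p^2-1}{12}\ch_2(\cE)+\cdots\Big).
\end{equation}
Choose a closed embedding of $W$ into a smooth quasi-projective variety $P$, with ideal $J$ and normal bundle $N'$. The Frobenius $F_P$ is flat, and it pulls back a subvariety of codimension $i$ in $P$ to $p^i$ times itself. Localized Chern characters commute with flat pullback (cf.~\cite{Ro} for this use of Frobenius). So \eqref{eq:ch} gives
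\begin{equation}\label{eq:adams}
\bch(F_P^*E)=\theta(N_{U/P})\,\psi(\bch E)=\theta(N')\theta(N)\,\psi(\bch E).
\end{equation}

We have $F_P^*E=\cO_P/J^{[p]}\otimes_{\cO_W}E$, where $\cO_W$ acts on the first factor through $p$-th powers. The $J$-adic filtration of $\cO_P/J^{[p]}$ has as factors the graded pieces $T^j$ of $\Sym(N'^\vee)/(p\text{-th powers})$. These are vector bundles on $W$, and $\sum_j\ch(T^j)=\theta(N')$. Over $W_0$, they are flat for the above action. Hence $F_P^*E$ has a filtration over $U_0$ with factors $T^j\otimes F^*(E|_{W_0})$.

Extend this to a filtration of the torsion-free sheaf $F_P^*E$ by saturated subsheaves. The $j$-th factor embeds into $T^j\otimes E^{[p]}$, with cokernel supported on $U\setminus U_0$. Therefore $\theta(N')\bch(E^{[p]})-\bch(F_P^*E)$ vanishes in codimension $\le1$ and is effective in codimension $2$. By \eqref{eq:adams}, the same holds for $\bch(E^{[p]})-\theta(N)\psi(\bch E)$. Now multiply by $e^{-B}$ and use \eqref{eq:theta}.
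\end{proof}

\subsection{Degeneration to a Higgs sheaf}

Put $\cT\coloneqq(N^\vee\oplus T_{W_0})|_{U_0}$.

\begin{proposition}\label{prop:higgs}
Let $E$ be torsion-free and $\mu$-semistable of slope $b$. Then there is a $\cT$-module $Q$ on $U$ such that
\begin{enumerate}[(a)]
\item $[Q]=(\det N)^{(p-1)/2}\otimes[E^{[p]}]$ in $\mathrm K_0(U)$,
\item $Q$ is a semistable $\cT$-module of slope $pb$,
\item $\phi^p=0$ on $Q_\eta$ for all $\phi\in\cT_\eta$, and
\item if $c=1$, then $\zeta^{r_k(E)}=0$ on the stalk of $Q$ at the generic point of $X_k$, for every local vector field $\zeta$ on $W$ tangent to $X_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the degree $\bv_1^B$ of Proposition \ref{prop:frob}, so that $G\coloneqq E^{[p]}$ has degree $0$. Over $W_0$, it carries the canonical connection $\nabla$. By Cartier descent \cite[Theorem 5.1]{Ka}, a saturated $\nabla$-invariant subsheaf of $G$ agrees over $W_0$ with $F^*E'$ for a subsheaf $E'\subset E$. Its degree is $p^{c+1}\bv_1^{bH}(E')\le0$.

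Apply Lemma \ref{lem:gr} with $\Sigma_0=\varnothing$, $\Sigma_1=\{\nabla_\zeta\}$ and $\sigma=-1$. The graded sheaf $G_1$ has an $\cO_W$-linear action of $T_{W_0}$, for which it is semistable. The identities $[\nabla_\zeta,\nabla_{\zeta'}]=\nabla_{[\zeta,\zeta']}$ and $\nabla_\zeta^p=\nabla_{\zeta^p}$ show that these operators commute on $G_1$ and that their $p$-th powers vanish.

Apply Lemma \ref{lem:gr} again to $G_1$, with $\Sigma_0$ this action, $\Sigma_1=I_\eta$ and $\sigma=1$. The saturated $I$-adic filtration is admissible. The graded sheaf $G_2$ is killed by $I$, and $I/I^2$ acts on it in degree $1$ with vanishing $p$-th powers. Then $Q\coloneqq G_2\otimes(\det N)^{(p-1)/2}$ satisfies (a), (b) and (c).

For (d), we argue in the spirit of \cite{GL}. The local ring $(A,\mathfrak m)$ of $W$ at the generic point of $X_k$ is a discrete valuation ring, and $\zeta(\mathfrak m)\subset\mathfrak m$. The stalk of $G$ there is generated by $r\coloneqq r_k(E)$ elements, and hence so is every submodule. For $x$ in this stalk, let $M\coloneqq\sum_{i\ge0}A\nabla_\zeta^ix$. The operator $\nabla_\zeta$ acts on the vector space $M/\mathfrak mM$, which has dimension $\le r$. Once some $\nabla_\zeta^ix$ lies in the span of its predecessors in this space, that span is invariant. By Nakayama's lemma, $M$ is thus generated by $x,\dots,\nabla_\zeta^{r-1}x$. If $x\in G^j$, it follows that $\nabla_\zeta^rx\in G^{j-r+1}$. So $\zeta^r=0$ on the stalk of $G_1$, and hence on that of $Q$.
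\end{proof}

\section{Bogomolov--Gieseker inequalities with explicit constants}\label{sec:bg}

We now combine the two previous sections. Since $\bv_0(E)=\sum_kr_k(E)H^n.X_k$, the following result implies Theorem \ref{thm:intro}(a).

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, assume that the characteristic is $0$. Then every torsion-free $\mu$-semistable sheaf $E\neq0$ on $X$ satisfies
\[\bv_2(E)-\frac{\bv_1(E)^2}{2\bv_0(E)}\le\frac1{24}\sum_kr_k(E)\,(\mathsf s_k-\mathsf n_k)\,H^n.X_k.\]
\end{theorem}

\begin{proof}
Put $b\coloneqq\mu(E)$ and $r_k\coloneqq r_k(E)$, and fix $\epsilon>0$. The left-hand side is $\bv_2^{bH}(E)$.

\smallskip
\noindent\textbf{Step 1.} We reduce modulo $p$.

Choose sections $g_1,\dots,g_s\in\mathrm H^0(X,mH)$ generating the twisted nilradical, with $m>0$, and an integer $\ell$ such that any product of $\ell$ of them vanishes. Let $\rho\colon Y=\bigsqcup Y_k\to X_{\mathrm{red}}$ be the normalization, with conductor $\mathfrak c$. On a big open subset of $Y_k$, let $\cT_k^\flat\subset\rho_k^*\cT$ be the annihilator of $\cV_k$. It is zero if $c\ne1$. If $c=1$, its generic stalk is the tangent space of $X_k$.

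We take a general reduction of all these data and keep the notation. Setup \ref{setup} and the listed properties are preserved, as are the numbers $r_k$, $\mathsf n_k$ and $H^n.X_k$. By Theorem \ref{thm:LM}(b), $E$ remains torsion-free and $\mu$-semistable with the same $\bv_i(E)$. Below, $C$ denotes various constants independent of the reduction. Let $Q$ be given by Proposition \ref{prop:higgs}.

\smallskip
\noindent\textbf{Step 2.} We replace $Q$ by a module on $U_{\mathrm{red}}$ whose HN slopes as a $\cT$-module lie within $C$ of $pb$.

Apply Lemma \ref{lem:gr} with degree $\bv_1^{pbH}$, $\Sigma_0=\cT_\eta$, $\Sigma_1=\{g_i\}$ and $\sigma=1$. The saturated filtration by powers of the nilradical is admissible. The graded module $Q'$ lives on $U_{\mathrm{red}}$. It has commuting morphisms of $\cT$-modules $g_i\colon Q'\to Q'(mH)$, and it is semistable for $\cT$ and the $g_i$ together.

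Let $S$ and $S'$ be the first and last HN factors of the $\cT$-module $Q'$. The monomials $g^\alpha$ with $|\alpha|<\ell$ give morphisms
\[\bigoplus_\alpha S(-|\alpha|mH)\to Q',\qquad Q'\to\bigoplus_\alpha S'(|\alpha|mH).\]
The image of the first and the kernel of the second are invariant under all the operators. Comparing the slopes of the two images with $pb$ gives $\mu(S)-\ell m\le pb\le\mu(S')+\ell m$. We now write $Q$ for $Q'$. It still satisfies (a), (c) and (d) of Proposition \ref{prop:higgs}.

\smallskip
\noindent\textbf{Step 3.} We pass to the normalization.

Let $\widetilde Q=\bigoplus\widetilde Q_k$ be $\rho^*Q$ modulo torsion. It has the same generic stalk as $Q$, and $\mathfrak c\,\rho_*\widetilde Q\subset Q\subset\rho_*\widetilde Q$. A subquotient of this generic stalk determines torsion-free subquotients $P$ of $Q$ and $\widetilde P$ of $\widetilde Q$, and again $\mathfrak c\,\rho_*\widetilde P\subset P\subset\rho_*\widetilde P$. For any torsion-free sheaf $M$ on $Y_k$, we have
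\[\bv_1(\rho_*M)=c_1(M).H^{n-1}+\rk(M)\,\bv_1(\rho_*\cO_{Y_k}).\]
Applying this to $\widetilde P$ and $\mathfrak c\widetilde P$, we find
\begin{equation}\label{eq:compare}
|\mu(P)-\mu(\widetilde P)|\le C
\end{equation}
whenever $\widetilde P\ne0$ is supported on one component.

By Step 2 and \eqref{eq:compare}, the HN factors of $\widetilde Q_k$ as a $\rho_k^*\cT$-module have slopes within $C$ of $pb$. Their ranks add up to $r_kp^c$. So Proposition \ref{prop:asymp} applies to each of them, with $\cT^\flat=\cT^\flat_k$ and $r=r_k$ (we ignore components with $r_k=0$). Refine each factor by the HN filtration of its underlying sheaf. We obtain a filtration of $\widetilde Q_k$ with semistable factors $\widetilde P_{k,j}$ of slopes $pb+t_{k,j}$, where
\begin{equation}\label{eq:second}
\sum_j\rk(\widetilde P_{k,j})\,t_{k,j}^2\le r_kp^c\Big(\frac{p^2}{12}(\mathsf s_k+\epsilon)+C\Big).
\end{equation}

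\smallskip
\noindent\textbf{Step 4.} We compare the leading terms in $p$.

The corresponding sheaves $P_{k,j}$ are the factors of a filtration of $Q$. By \eqref{eq:compare} and the semistability of $\widetilde P_{k,j}$, all HN slopes of $P_{k,j}$ lie within $C$ of $pb+t_{k,j}$. Extend its HN factors to torsion-free sheaves on $X$ and apply Theorem \ref{thm:LM}(a). This gives
\[\bv_2^{pbH}(P_{k,j})\le\rk(\widetilde P_{k,j})\,H^n.X_k\,\Big(\frac12(|t_{k,j}|+C)^2+\sD_0\Big).\]
Summing, and using \eqref{eq:second} and the Cauchy--Schwarz inequality, we get
\[\bv_2^{pbH}(Q)\le\frac{p^{c+2}}{24}\sum_kr_k(\mathsf s_k+\epsilon)\,H^n.X_k+Cp^{c+1}.\]
By Proposition \ref{prop:higgs}(a), the left-hand side equals $\bv_2^B(E^{[p]})$, which Proposition \ref{prop:frob} bounds from below. Dividing by $p^{c+2}$, we obtain
\[\bv_2^{bH}(E)\le\frac1{24}\sum_kr_k(\mathsf s_k+\epsilon-\mathsf n_k)\,H^n.X_k+\frac Cp.\]
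Let $p\to\infty$, and then $\epsilon\to0$.
\end{proof}

\section{Complete intersections and degenerations}\label{sec:app}

In this section, the characteristic is $0$ and $n=\dim X\ge2$. All our examples with equality come from the following computation.

\begin{lemma}\label{lem:comp}
Let $X$ be an lci subscheme of a smooth variety $W$, and let $X_k$ be a smooth component with normal bundle $N_k$. Assume that $c_1(N)-c_1(N_k)$ is numerically proportional to $H$ on $X_k$. Then
\[\sD^{\mathrm{opt}}_{X,H}\ge\delta(\cO_{X_k})=\frac{(\ch_2(N_k)-\ch_2(N)).H^{n-2}.X_k}{12\,H^n.X_k}.\]
\end{lemma}

\begin{proof}
The sheaf $\cO_{X_k}$ is torsion-free of generic length one, hence $\mu$-semistable. By \eqref{eq:ch} and \cite[Corollary 18.1.2]{Fu}, $\bch(\cO_{X_k})=\td(N)\td(N_k)^{-1}\cap[X_k]$. Now use $\td=e^{c_1/2}(1-\frac1{12}\ch_2+\cdots)$.
\end{proof}

\subsection{Complete intersections}

\begin{theorem}\label{thm:ci}
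Let $(W,H)$ be a polarized smooth projective variety with $T_W\langle\lambda H\rangle$ nef, where $\lambda\ge0$. Let $X\subset W$ be a complete intersection of divisors $D_i\equiv d_iH$, for $1\le i\le c$. Then
\[\sD^{\mathrm{opt}}_{X,H}\le\frac1{24}\max_k(\mathsf s_k-\mathsf n_k)\le\frac1{24}\sum_{i=1}^c(\lambda^2-d_i^2)_+.\]
For all $n\ge2$ and all integers $\lambda\ge0$ and $d_i\ge1$, both inequalities are equalities for some $W$ and $X$.
\end{theorem}

\begin{proof}
The slopes of $\rho_k^*N$ are the $d_i$, and every subsheaf of $\rho_k^*\Omega_W$ has slope $\le\lambda$. Hence $\mathsf s_k\le\sum\max\{d_i,\lambda\}^2$ and $\mathsf n_k=\sum d_i^2$. The inequalities follow from Theorem \ref{thm:main}.

For the examples, order the degrees so that $d_i<\lambda$ exactly when $i\le s$. Let $W$ be the bundle of lines in $\cO\oplus\cO(-\lambda)^{\oplus s}$ over $\PP^{n+c-s}$. If $s=0$, take $H$ to be the hyperplane class and $X$ smooth. Otherwise, let $\alpha$ be the hyperplane class of the base and $\beta\coloneqq c_1(\cO_W(1))$. Both are globally generated, and $H\coloneqq\alpha+\beta$ is ample. The fiber coordinates $z,y_1,\dots,y_s$ have classes $\beta,\beta-\lambda\alpha,\dots,\beta-\lambda\alpha$. By the toric Euler sequence, $T_W(\lambda H)$ is globally generated.

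For $i\le s$, let $D_i$ be the sum of $\{y_i=0\}$ and a general member of the free linear system $|(d_i+\lambda)\alpha+(d_i-1)\beta|$. For $i>s$, let $D_i$ be general in $|d_iH|$. Then each $D_i$ lies in $|d_iH|$, and these divisors meet properly in a scheme $X$ of dimension $n$.

On the section $\{y_1=\dots=y_s=0\}\cong\PP^{n+c-s}$, the class $\beta$ is trivial. The intersection of this section with the $D_i$ for $i>s$ is a smooth component of $X$, with normal bundle $\cO(-\lambda H)^{\oplus s}\oplus\bigoplus_{i>s}\cO(d_iH)$. Lemma \ref{lem:comp} gives $\sD^{\mathrm{opt}}_{X,H}\ge\frac1{24}\sum_{i\le s}(\lambda^2-d_i^2)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:ci} also applies to sheaves on subschemes that are not lci, since these lie in complete intersections of the same dimension. Let $E$ be a pure sheaf of codimension $c$ on $W$ that is killed by the equations of $X$. Put $a_i\coloneqq\ch_{c+i}(E).H^{n-i}$, and assume that $E$ is semistable for the slope $a_1/a_0$. By \eqref{eq:ch}, the theorem reads
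\[\frac{a_2}{a_0}-\frac{a_1^2}{2a_0^2}\le\frac1{24}\sum_i\max\{d_i,\lambda\}^2.\]
\end{remark}

\subsection{Degenerate fibers}

\begin{theorem}\label{thm:fiber}
Let $X=\sum m_kX_k$ be a fiber of a flat projective morphism from a smooth variety $W$ to a smooth curve, with all $X_k$ smooth. Then
\[\sD^{\mathrm{opt}}_{X,H}\le\frac1{24}\max_k\lambda_k^2,\qquad\text{where }\lambda_k\coloneqq\frac{\sum_{l\ne k}m_l\,X_l.X_k.H^{n-1}}{m_k\,X_k.H^n}.\]
Equality holds if the maximum is reached on a component whose normal bundle is numerically proportional to $H$.
\end{theorem}

\begin{proof}
Here $c=1$, the bundle $N$ is trivial, and $\cK_k=\cO(-X_k)|_{X_k}$ has slope $\lambda_k\ge0$. Apply Theorem \ref{thm:main} and Lemma \ref{lem:comp}.
\end{proof}

\begin{example}
Let $V$ be any smooth projective $n$-fold, and let $X=\PP^n\cup\mathrm{Bl}_xV$ be the central fiber of the deformation to the normal cone of a point $x$. Let $H$ be any polarization restricting to $\cO(1)$ on $\PP^n$. Then $\lambda_1=1$ and $\lambda_2=1/(H^n.X_2)\le1$. Therefore $\sD^{\mathrm{opt}}_{X,H}=\frac1{24}$, independently of $V$.
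\end{example}

\subsection{The Jacobian divisor}

Suppose that $X$ is reduced. Let $J_k$ be the divisor on $Y_k$ defined in codimension one by the Jacobian ideal $\mathrm{Fitt}_n(\Omega_X)$. Put
\[\mathsf j_k\coloneqq\frac{J_k.H^{n-1}}{H^n.X_k},\qquad\mathsf j\coloneqq\max_k\mathsf j_k.\]

\begin{theorem}\label{thm:jac}
Let $(W,H)$ be a polarized smooth projective variety. Let $X$ be the zero scheme of a regular section $s$ of a vector bundle $\cE$ of rank $c\ge1$, and assume that $X$ is reduced. Choose $d\in\ZZ$ such that $\cE(-dH)$ is globally generated. If $c\ge2$, require also that $d\le0$ and $\mu_{\max}(\Omega_{Y_k})\le-d$ for all $k$. Then
\[\sD^{\mathrm{opt}}_{X,H}\le\frac1{24}\,\mathsf j\,(\mathsf j-2d)_+.\]
\end{theorem}

\begin{proof}
We change the ambient scheme. A general map $g\colon\cO(dH)^{\oplus c}\to\cE$ is invertible at the finitely many singular points of $X$ of codimension $1$. In the total space of $\cO(dH)^{\oplus c}$, with tautological section $u$, let $W'\coloneqq\{s=g(u)\}$. Then $X=W'\cap\{u=0\}$. By a dimension count, $W'$ is lci near $X$, and $X\subset W'$ is a regular embedding with normal bundle $\cO_X(dH)^{\oplus c}$. Moreover, $W'$ is smooth at each point of $X$ where $X$ is smooth or $g$ is invertible. So Setup \ref{setup} holds for a neighborhood of $X$ in $W'$, with $\mathsf n_k=cd^2$.

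For this embedding, the conormal map $\cO_{Y_k}(-dH)^{\oplus c}\to\cK_k$ is generically an isomorphism, and its determinant vanishes along $J_k$. Hence the HN slopes of $\cK_k$ have the form $j_i-d$, with $j_i\ge0$ and $\sum_{i=1}^cj_i=\mathsf j_k$.

If $c=1$, then $\mathsf s_k-\mathsf n_k=\max\{0,d,\mathsf j_k-d\}^2-d^2=\mathsf j_k(\mathsf j_k-2d)_+$. If $c\ge2$, then both the normal bundle and $\rho_k^*\Omega_{W'}/\cK_k\subset\Omega_{Y_k}$ have all slopes $\le-d$. So the $c$ largest slopes of $\cV_k$ are those of $\cK_k$, and
\[\mathsf s_k-\mathsf n_k=\sum_ij_i^2-2d\,\mathsf j_k\le\mathsf j_k(\mathsf j_k-2d).\]
Since $x\mapsto x(x-2d)_+$ is non-decreasing for $x\ge0$, the result follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
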